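\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\arch}{\operatorname{arcosh}}
\numberwithin{equation}{section}

\begin{document}

\title{Reconstruction from geodesic integrals in variable curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract: }A closed inversion formula is found for ray integrals in every stratified medium that satisfies the Herglotz condition. Conjugate points and jumps of the velocity are allowed. Iterated filtered backprojection is shown to converge on simple Liouville surfaces. Among reversible families of curves, the Radon--John formula is exact only for straight lines.

\section{Introduction}

Integrals along the rays of a heterogeneous medium are the linearized data of seismic, ultrasound and ocean tomography. As far as I know, closed inversion formulas for them have been available only in constant curvature, where the rays can be straightened. Palamodov \cite{P} derived such formulas from one condition, the vanishing of a nucleus built from a real generating function. We prove that for reversible families this condition always leads back to straight lines (Theorem \ref{Rig}).

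The obstacle can be passed if the generating function takes complex values below the vertices of the rays. This gives a reconstruction by quadratures in any medium that depends on depth or radius alone and satisfies the Herglotz condition (Theorems \ref{Main} and \ref{High}). No symmetry is required of the unknown function. In the absence of conjugate points we add a convergent filtered backprojection series, valid on Liouville surfaces (Theorem \ref{Ser}). These results do not cover metrics without a first integral, and they do not classify nonreversible families.

\section{Rays and integrals}

Let $X=(a,b]\times Y$, where $-\infty\le a<b<\infty$ and $Y$ is the line $\mathbb{R}$ or the circle $\mathbb{R}/2\pi\mathbb{Z}$. Functions on the circle are regarded as periodic functions on the line. Consider the metric
\[
\mathrm{g}=\rho(t)^2\left(\dd t^2+\dd y^2\right),\qquad \rho>0 .
\]
A disc with velocity $v(r)$ has this form with $t=\log r$ and $\rho=r/v(r)$. A flat medium with velocity $v(t)$ at height $t$ has $\rho=1/v$. Our only assumption is the \textit{Herglotz condition}: for every $t_0>a$ there is $\delta>0$ such that
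\begin{equation}
\rho(s)-\rho(t)\ge\delta\,(s-t),\qquad t_0\le t<s\le b. \label{H}
\end{equation}
The function $\rho$ need not be continuous. For $\inf\rho<c<\rho(b)$ put $t_c=\inf\{t;\rho(t)>c\}$ and
\begin{align*}
\omega(t,c)&=\int_{t_c}^{t}\frac{c\,\dd\tau}{\sqrt{\rho(\tau)^2-c^2}},\qquad t\ge t_c,\\
\sigma(t,c)&=\int_{t}^{t_c}\frac{c\,\dd\tau}{\sqrt{c^2-\rho(\tau)^2}},\qquad t\le t_c .
\end{align*}
If $\tau\ge t_0$ and $c>\rho(t_0)$, then (\ref{H}) gives
\[
|\rho(\tau)^2-c^2|\ge2\rho(t_0)\,\delta\,|\tau-t_c|.
\]
Hence $\omega$ and $\sigma$ are bounded for $t\ge t_0$, $c>\rho(t_0)$.

The curve $F(\lambda,c)=\{y=\lambda\pm\omega(t,c),\ t\ge t_c\}$ is the \textit{ray} with vertex $(t_c,\lambda)$. For smooth $\rho$ it is a geodesic with Clairaut constant $c$. At a jump of $\rho$ it obeys Snell's law, and it is totally reflected if $c$ falls into the jump. The integral of $f$ over the ray with respect to arc length equals
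\begin{equation}
Rf(\lambda,c)=\sum_{\pm}\int_{t_c}^{b}f\left(s,\lambda\pm\omega(s,c)\right)\frac{\rho(s)^2\,\dd s}{\sqrt{\rho(s)^2-c^2}}. \label{R}
\end{equation}
The two branches of the ray are the zero sets of $y-\lambda\pm\omega$. Below the vertex we continue this generating function by
\[
\Phi(t,y;\lambda,c)=y-\lambda+i\sigma(t,c),\qquad c>\rho(t).
\]
Equating $\Phi$ to zero describes a complex ray that passes from the vertex into the region which the real ray cannot enter.

\section{Main theorem}

Let $G_\varepsilon(u)=(4\pi\varepsilon)^{-1/2}\exp(-u^2/4\varepsilon)$, $u\in\mathbb{C}$.

\begin{theorem}\label{Main}
Let $\rho$ satisfy (\ref{H}), let $1\le p<\infty$, and let $f\in L_p((t_0,b)\times Y)$ for every $t_0>a$. Then
\begin{equation}
f(t,y)=-\frac{1}{\pi\rho(t)}\lim_{\varepsilon\to0}\frac{\partial}{\partial t}\left[\rho(t)\int_{\rho(t)}^{\rho(b)}\!\!\int_{\mathbb{R}}\frac{\re G_\varepsilon\left(\Phi(t,y;\lambda,c)\right)Rf(\lambda,c)}{c\sqrt{c^2-\rho(t)^2}}\,\dd\lambda\,\dd c\right]. \label{main}
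\end{equation}
The bracket is locally absolutely continuous in $t$, and the limit exists in $L_p((t_0,b)\times Y)$ for every $t_0>a$.

If $Y$ is the circle, let $f_k(t)$ and $g_k(c)$ be the Fourier coefficients of $f(t,\cdot)$ and $Rf(\cdot,c)$. Then for almost all $t$
\begin{equation}
f_k(t)=-\frac{1}{\pi\rho(t)}\frac{\dd}{\dd t}\left[\rho(t)\int_{\rho(t)}^{\rho(b)}\frac{\cosh\left(k\sigma(t,c)\right)g_k(c)}{c\sqrt{c^2-\rho(t)^2}}\,\dd c\right]. \label{modes}
\end{equation}
\end{theorem}

\textbf{Remark 1.} The formulas use only rays that stay above the point of reconstruction. In particular, if $Rf(\lambda,c)=0$ for almost all $\lambda$ and $c>\rho(t_0)$, then $f=0$ for $t>t_0$. This holds for integrable $f$ and with no smoothness of $\rho$. The reconstruction is unstable. That cannot be avoided in the whole class (\ref{H}), since singularities can cancel at conjugate points \cite{MSU}.

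\textbf{Remark 2.} Romanov \cite{Ro} reduced problems of this kind to Volterra equations for the coefficients $f_k$. Sharafutdinov \cite{Sh} treated tensor fields on surfaces of revolution. De Hoop and Ilmavirta \cite{HI} proved injectivity for piecewise $C^{1,1}$ velocities. These arguments rest on iteration or on uniqueness theorems for generalized Abel equations. Formula (\ref{modes}) solves the equations explicitly.

\textbf{Remark 3.} The plan of the proof, to compute a nucleus by a contour integral, is that of \cite{P}. Complexifying the direction of a ray is the idea behind Novikov's formula \cite{N} and Bal's work on the hyperbolic plane \cite{Ba}. Puro and Garin \cite{PG} gave formulas of Cormack's type for attenuated integrals along straight lines. Complex first integrals of rotation invariant metrics occur in twistor theory \cite{LM,MQ}.

\textbf{Proof of Theorem.} Denote the bracket in (\ref{main}) by $I_\varepsilon(t,y)$. Insert (\ref{R}) and take $\eta=\lambda\pm\omega(s,c)$ as a new variable in place of $\lambda$. Up to a null set, the condition $s>t_c$ means $c<\rho(s)$. Changing the order of integration gives
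\[
I_\varepsilon(t,y)=\rho(t)\int_t^b\int_{\mathbb{R}}N_\varepsilon(t,s,y-\eta)\,f(s,\eta)\,\rho(s)^2\,\dd\eta\,\dd s
\]
with the nucleus
\[
N_\varepsilon(t,s,u)=\int_{\rho(t)}^{\rho(s)}\frac{\sum_\pm\re G_\varepsilon\left(u\pm\omega(s,c)+i\sigma(t,c)\right)}{c\sqrt{c^2-\rho(t)^2}\sqrt{\rho(s)^2-c^2}}\,\dd c .
\]
The change of order is legitimate. Since $\omega$ and $\sigma$ are bounded, each term of the numerator is at most $C\exp(-u^2/8\varepsilon)$ in modulus. The integral of the remaining factor equals $\pi/(2\rho(t)\rho(s))$, by Lemma \ref{Cut} below with $G=1$. The same estimate for $|f|$ shows that $Rf$ is defined almost everywhere.

The function $G_\varepsilon$ is real on the real axis. So the numerator is one half of the sum of the four values $G_\varepsilon(u\pm\omega\pm i\sigma)$. Lemma \ref{Cut} with $m=1$, $e=1$ and $G(\zeta)=G_\varepsilon(u+\zeta)$ yields
\[
N_\varepsilon(t,s,u)=\frac{\pi\,G_\varepsilon(u)}{\rho(t)\rho(s)}.
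\]
Therefore
\begin{equation}
I_\varepsilon(t,y)=\pi\int_t^b\left(G_\varepsilon*f\right)(s,y)\,\rho(s)\,\dd s, \label{beam}
\end{equation}
where the convolution is taken in $y$. Differentiation gives $-\partial_tI_\varepsilon=\pi\rho\,G_\varepsilon*f$, and $G_\varepsilon*f\to f$ in $L_p$. This proves (\ref{main}).

On the circle, (\ref{R}) implies
\[
g_k(c)=2\int_{t_c}^b\frac{\cos\left(k\omega(s,c)\right)f_k(s)\,\rho(s)^2}{\sqrt{\rho(s)^2-c^2}}\,\dd s .
\]
For $G(\zeta)=\exp(ik\zeta)$ the sum of the four values is $4\cos k\omega\cosh k\sigma$. By the same lemma the bracket in (\ref{modes}) equals $\pi\int_t^bf_k\rho\,\dd s$, and (\ref{modes}) follows. $\blacktriangleright$

\section{Integrals of entire functions over a cut}

Fix $a<t<s\le b$ and put $\rho_1=\rho(t)$, $\rho_2=\rho(s)$. Let $e:[t,s]\to\mathbb{R}^m$ be bounded and measurable. For $\rho_1<c<\rho_2$ set
\[
\omega=\int_{t_c}^{s}\frac{c\,e(\tau)\,\dd\tau}{\sqrt{\rho(\tau)^2-c^2}},\qquad
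\sigma=\int_{t}^{t_c}\frac{c\,e(\tau)\,\dd\tau}{\sqrt{c^2-\rho(\tau)^2}} .
\]

\begin{lemma}\label{Cut}
If $\rho$ satisfies (\ref{H}), then for every entire function $G$ in $\mathbb{C}^m$
\begin{equation}
\int_{\rho_1}^{\rho_2}\frac{\sum G(\pm\omega\pm i\sigma)}{c\sqrt{(c^2-\rho_1^2)(\rho_2^2-c^2)}}\,\dd c=\frac{2\pi\,G(0)}{\rho_1\rho_2}, \label{cut}
\end{equation}
where the sum runs over the four choices of signs.
\end{lemma}

\textbf{Proof.} Take principal values of the roots and define, for $z\in\mathbb{C}\setminus[\rho_1^2,\infty)$,
\[
J(z)=\int_t^s\frac{e(\tau)\,\dd\tau}{\sqrt{\rho(\tau)^2-z}},\qquad Q(z)=\sqrt{\rho_1^2-z}\,\sqrt{\rho_2^2-z}.
\]
Let $\tau_z\in[t,s]$ be the point where $\rho^2-\re z$ changes sign. If there is no such point, take the end point at which $|\rho^2-\re z|$ is smaller. By (\ref{H}),
\[
|\rho(\tau)^2-z|\ge\mathrm{const}\,|\tau-\tau_z|
\]
with a positive constant independent of $z$. Hence $J$ is bounded. By dominated convergence it has vertical limits on both sides of the real axis. Moreover $J(z)=O(|z|^{-1/2})$ at infinity.

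On passing through the half-line $(\rho_2^2,\infty)$ all the roots change sign. So $J$ continues analytically to $-J$ there, and $Q$ continues to itself. The function
\[
E(z)=G\left(\sqrt{z}\,J(z)\right)+G\left(-\sqrt{z}\,J(z)\right)
\]
depends neither on the sign of $J$ nor on the choice of $\sqrt z$. It is therefore holomorphic and bounded outside the segment $[\rho_1^2,\rho_2^2]$, and $E(0)=2G(0)$.

At the points $z=c^2\pm i0$ of this segment we have
\[
c\,J=\omega\pm i\sigma,\qquad Q=\mp i|Q|,\qquad |Q|=\sqrt{(c^2-\rho_1^2)(\rho_2^2-c^2)}.
\]
Denote the corresponding values of $E$ and $Q$ by $E_\pm$ and $Q_\pm$. The function $E/(zQ)$ is $O(|z|^{-2})$ at infinity, and its only pole off the segment is $z=0$. At the ends of the segment it grows at most like an inverse square root. Contracting a contour to the segment we get
\[
\frac{2G(0)}{\rho_1\rho_2}=\frac{1}{2\pi i}\int_{\rho_1^2}^{\rho_2^2}\left(\frac{E_+}{Q_+}-\frac{E_-}{Q_-}\right)\frac{\dd z}{z}=\frac1\pi\int_{\rho_1}^{\rho_2}\frac{E_++E_-}{|Q|}\,\frac{\dd c}{c}.
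\]
The sum $E_++E_-$ is the numerator in (\ref{cut}). $\blacktriangleright$

The right-hand side of (\ref{cut}) does not depend on the profile between the levels $t$ and $s$. This is why a single formula serves all media.

\section{Abel's and Cormack's reconstructions}

We first check Theorem \ref{Main} against known formulas.

\textbf{Abel's formula.} For $k=0$ the function $\sigma$ drops out of (\ref{modes}). What remains is the Abel inversion on which the method of Herglotz and Wiechert is based \cite{He}.

\textbf{Cormack's formulas.} Let $\rho=r^\alpha$, where $r=\exp t$ and $\alpha>0$. The rays are the curves $r^\alpha\cos\alpha(y-\lambda)=c$, and $\sigma=\alpha^{-1}\arch(c/r^\alpha)$. For $\alpha=1$ the factor $\cosh k\sigma$ is the Chebyshev polynomial $T_{|k|}(c/r)$, and (\ref{modes}) is the formula of \cite{C1}. Other values of $\alpha$ give the curves studied in \cite{C2}.

\textbf{Constant curvature.} For curvature $\kappa$ take $\rho=2r/(1+\kappa r^2)$ with $|\kappa|r^2<1$. Then
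\[
\cosh\sigma=P(c)/P(\rho),\qquad P(\rho)=\rho\,(1-\kappa\rho^2)^{-1/2}.
\]
This is again the Chebyshev kernel, now in the projective model; compare \cite{Ku}.

\section{Media of variable curvature}

\textbf{Parabolic rays.} Let $\rho^2=t$ in a strip $0<t\le b$. The curvature equals $1/(2t^3)$, and the rays are the parabolas $y=\lambda\pm2c\sqrt{t-c^2}$. The distance between the ends of a ray is stationary at $c^2=b/2$, so there are conjugate points. Here $\sigma=2c\sqrt{c^2-t}$.

\begin{corollary}
For every integrable function $f$ in this strip
\[
f(t,y)=-\frac{1}{\pi\sqrt t}\lim_{\varepsilon\to0}\frac{\partial}{\partial t}\left[\sqrt t\int_{\sqrt t}^{\sqrt b}\!\!\int_{\mathbb{R}}\frac{\re G_\varepsilon\left(y-\lambda+2ic\sqrt{c^2-t}\right)Rf(\lambda,c)}{c\sqrt{c^2-t}}\,\dd\lambda\,\dd c\right].
\]
\end{corollary}

\textbf{Shell models.} Let a disc consist of shells in which $\rho=A_jr^{\alpha_j}$ with $\alpha_j>0$. Suppose that the velocity does not decrease on passing inward through an interface. Then (\ref{H}) holds and the kernel is elementary:
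\[
\sigma(t,c)=\sum_j\frac{1}{\alpha_j}\left(\arch\frac{c}{\rho_j^-}-\arch\frac{c}{\rho_j^+}\right).
\]
Here $\rho_j^-\le\rho_j^+$ are the extreme values of $\rho$ in the part of the $j$-th shell that lies between the levels $t$ and $t_c$.

\textbf{Travel times.} For a smooth radial velocity $v$, a perturbation $\delta v$ changes the travel time along a ray by $Rf$ to first order, where $f=-\delta v/v$. So Theorem \ref{Main} solves the linearized inverse kinematic problem by quadratures, for any smooth Herglotz reference model and any lateral variation of $\delta v$.

\section{Backprojection on Liouville surfaces}

In this section $X$ is a smooth oriented \textit{simple} surface, that is, a closed disc with strictly convex boundary and no conjugate points. Let $SX$ be its unit circle bundle and $D$ the derivative along the geodesic flow. Let $Rf$ denote the integrals of $f$ over all maximal geodesics.

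A function on $SX$ is a sum $u=\sum u_k$ of harmonics in the angular variable. The operator $D$ takes a harmonic of order $k$ to harmonics of orders $k\pm1$. For odd $u$ put
\[
Hu=\sum_k\operatorname{sgn}(k)\,u_k,
\]
which is the angular Hilbert transform up to a factor $i$. Suppose that $u$ is odd and $Du$ is a function on $X$. Comparing harmonics, we see that the same is true of the parts of $u$ with $k>0$ and with $k<0$. Hence $DHu$ is a function on $X$ as well.

We use four known facts, all proved in \cite{PSU}.

(\textbf{a}) A first integral of the flow is smooth in $SX$ if its restriction to $\partial SX$ is smooth \cite{PU2}.

(\textbf{b}) For $f\in C^\infty(X)$ let $u^f$ be the solution of $Du=-f$ that takes opposite values at the two ends of each geodesic. It is odd and smooth. It equals $Rf/2$ on incoming vectors and $-Rf/2$ on outgoing vectors.

(\textbf{c}) The operator $Kf=-DHu^f$ extends to a continuous map $L_2(X)\to C^\infty(X)$. It is $i$ times the operator $W$ of \cite{PU1}.

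(\textbf{d}) If $Rf=0$, then $f=0$. If a smooth function $q$ on $SX$ vanishes on $\partial SX$ and $Dq$ is a 1-form, then $q$ is a function on $X$. These are the theorems of Mukhometov and of Anikonov and Romanov.

The function
\begin{equation}
w=Hu^f-u^{Kf} \label{w}
\end{equation}
is a smooth odd first integral. Its value on a geodesic is the mean of the values of $Hu^f$ at the two ends, so it is computed directly from the data. The \textit{filtered backprojection} of the data is $BRf=-DHw$. Applying $-DH$ to (\ref{w}) gives the equation of Pestov and Uhlmann \cite{PU1}:
\begin{equation}
BRf=f-K^2f . \label{PU}
\end{equation}

On $\partial SX$ we use the arc length $\ell$ of $\partial X$ and the angle $\alpha$ measured from the inner normal.

\begin{theorem}\label{Ser}
Suppose there is a smooth positive function $\mu$ on $\partial X$ such that $|\cos\alpha|/\mu$ takes equal values at the two ends of every geodesic. Then the spectrum of $K$ in $L_2(X)$ is a compact subset of $(-1,1)$. For every smooth $f$
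\[
f=\sum_{j=0}^{\infty}(1-BR)^jBRf,
\]
and the series converges geometrically in every $C^k$ norm.
\end{theorem}

\textbf{Remark 1.} The hypothesis holds on every simple surface of revolution, with $\mu=1$, by Clairaut's relation. It also holds on a simple Liouville surface bounded by a coordinate curve. Indeed, let the metric be $(U(x_1)+V(x_2))(\dd x_1^2+\dd x_2^2)$, let its quadratic integral $\xi_1^2-U(x_1)$ be defined on all of $SX$, and let $\partial X$ be a curve $x_1=\mathrm{const}$. On $\partial SX$ we have $\xi_1^2=(U+V)\cos^2\alpha$, so one can take $\mu=(U+V)^{-1/2}$. Simple caps of a triaxial ellipsoid bounded by a line of curvature are examples.

\textbf{Remark 2.} The operator $K$ vanishes in constant curvature. Krishnan \cite{Kr} proved convergence of the series for metrics close to that case. Monard's reconstructions \cite{Mo} assume that (\ref{PU}) is uniquely solvable. Theorem \ref{Ser} needs no smallness of the curvature or of its gradient. I do not know whether its conclusion holds on all simple surfaces.

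\textbf{Proof of Theorem.} By (\textbf{c}) the operator $K$ is compact, and its nonzero eigenvalues have smooth eigenfunctions. Let $Kf=\nu f$ with $\nu\ne0$, $f\neq0$, and put $u=u^f$. By (\textbf{d}) the function $u$ is not zero on $\partial SX$. By (\ref{w}),
\[
Hu=\nu u+w .
\]

Consider the involution of $\partial SX$ that interchanges the two ends of each geodesic. It preserves the Liouville measure $|\cos\alpha|\,\dd\ell\,\dd\alpha$. By the hypothesis it also preserves $\mu\,\dd\ell\,\dd\alpha$. It changes the sign of $u$ and leaves $w$ unchanged. So $u$ and $w$ are orthogonal in $L_2(\partial SX,\mu\,\dd\ell\,\dd\alpha)$, and
\[
\nu\,\|u\|^2=\langle Hu,u\rangle .
\]
Since $\mu$ does not depend on $\alpha$, the operator $H$ is a selfadjoint involution on the odd functions of this space. Hence $-1\le\nu\le1$, and $\nu=\pm1$ only if $Hu=\pm u$ on $\partial SX$.

Complex conjugation of $f$ changes the sign of $\nu$. It is therefore enough to exclude $\nu=1$. In that case $u=\zeta\,h(\zeta^2)$ on each boundary fibre, where $\zeta=\exp i\alpha$ and $h$ is holomorphic in the unit disc and smooth up to the circle. The function $u$ vanishes on vectors tangent to $\partial X$, so $h(-1)=0$. Thus
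\[
q=\frac{\mu u}{\cos\alpha}=\frac{2\mu\,\zeta^2h(\zeta^2)}{1+\zeta^2}
\]
is smooth on $\partial SX$, is even, and has only harmonics of order at least $2$. It takes equal values at the two ends of each geodesic. By (\textbf{a}) it extends to a smooth even first integral, again denoted $q$.

Put $q^-=\sum_{k\le0}q_k$. This function vanishes on $\partial SX$. The equation $Dq^-=-D(q-q^-)$ shows that $Dq^-$ is a harmonic of order $1$. By (\textbf{d}) we have $q^-=q_0$. The differential of $q_0$ has no harmonic of order $-1$, so $q_0$ is holomorphic in $X$. It vanishes on the boundary, hence $q_0=0$. Santal\'o's formula now gives
\[
0=\int_{SX}f\,\bar q=\int_{\cos\alpha>0}Rf\;\bar q\,\cos\alpha\,\dd\ell\,\dd\alpha=2\int_{\cos\alpha>0}|u|^2\mu\,\dd\ell\,\dd\alpha .
\]
So $Rf=0$ and $f=0$, a contradiction.

The spectral radius of $K$ is therefore less than $1$. By (\ref{PU}) the first $n$ terms of the series sum to $f-K^{2n}f$. The remainder tends to zero geometrically in $L_2$, and by (\textbf{c}) in every $C^k$. $\blacktriangleright$

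\section{Real generating functions}

We now show why the method of \cite{P} does not reach these cases. Let $X$ be a connected surface and let $\Phi=\lambda+\psi(x,\varphi)$, where $\psi$ is a smooth real function on $X\times S^1$. Primes denote derivatives in $\varphi$. The function $\Phi$ is called \textit{regular} if $\dd_x\psi\wedge\dd_x\psi'\neq0$ and the map $x\mapsto(\psi,\psi')$ is injective for each $\varphi$. The condition for an exact formula of Radon--John type in \cite{P} is the vanishing of the nucleus
\[
N(x,y)=\re\int_0^{2\pi}\frac{\dd\varphi}{\left(\psi(x,\varphi)-\psi(y,\varphi)+i0\right)^2},\qquad x\ne y .
\]

Call $\Phi$ \textit{reversible} if $\psi(x,\varphi+\pi)=-\psi(x,\varphi)$ and the covector $\dd_x\psi$ makes one full turn as $\varphi$ runs over $S^1$. Then exactly one curve of the family passes through a given point with a given tangent line.

\begin{theorem}\label{Rig}
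Let $\Phi$ be regular and reversible, and let $N(x,y)=0$ for all $x\ne y$ near the diagonal. Then there are coordinates $x_1,x_2$ on $X$ in which
\[
\psi=\gamma_0(\varphi)+x_1\gamma_1(\varphi)+x_2\gamma_2(\varphi).
\]
All curves of the family are straight in these coordinates.
\end{theorem}

By Beltrami's theorem, such curves can be the geodesics of a Riemannian metric only if its curvature is constant. Nonreversible families, such as circles centered on an ellipse, are not covered by the theorem.

\textbf{Proof.} Singular integrals below are understood as in the definition of $N$. They depend smoothly on parameters as long as the zeros of the denominator stay simple.

\textit{Step 1.} Take local coordinates near a point $x$. Put $\gamma=\nabla_x\psi=r\,\mathbf{e}(\theta)$ and $j=\det(\gamma,\gamma')$, where $\mathbf{e}(\theta)=(\cos\theta,\sin\theta)$. We may assume $j>0$. Then $\dd\theta=j\,r^{-2}\dd\varphi$, and $j$ is a $\pi$-periodic function of $\theta$.

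For $v=\mathbf{e}(\tau)$, the leading term of $N(x+\varepsilon v,x-\varepsilon v)$ as $\varepsilon\to0$ gives
\[
\int_0^{2\pi}\frac{\dd\theta}{j\cos^2(\theta-\tau)}=0\qquad\text{for all }\tau .
\]
We have
\[
\int_0^{2\pi}\frac{\exp(2ik\theta)}{\cos^2(\theta-\tau)}\,\dd\theta=(-1)^{k+1}4\pi|k|\exp(2ik\tau).
\]
Hence $1/j$ does not depend on $\varphi$. The equation $j'=0$ means that $\dd_x\psi\wedge\dd_x\psi''=0$. Taking exterior derivatives successively, we find smooth functions $a_1,a_2,a_3$ on $X\times S^1$ such that
\begin{equation}
\dd_x\psi''=a_1\,\dd_x\psi,\qquad \dd_xa_1=a_2\,\dd_x\psi,\qquad \dd_xa_2=a_3\,\dd_x\psi. \label{a}
\end{equation}
By reversibility $a_2(x,\varphi+\pi)=-a_2(x,\varphi)$. We shall prove that $a_2=0$.

\textit{Step 2.} Fix a point $x_0$, scale the coordinates so that $j=1$ there, and take $r$ and $\theta$ at $x_0$. Replace $\psi$ by $\psi/r$ and $\varphi$ by $\theta$. This leaves $N$ unchanged, because $\dd\theta=r^{-2}\dd\varphi$. It multiplies $a_2$ by $r^5$, because
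\[
\partial_\theta^2(\psi/r)=r^3\psi''-r^2r''\psi .
\]
So we may assume that $\nabla_x\psi(x_0,\varphi)=\mathbf{e}(\varphi)$. Then $a_1(x_0,\varphi)=-1$.

Write $A=a_2(x_0,\cdot)$ and $C=a_3(x_0,\cdot)$. For $v=\mathbf{e}(\tau)$ put $p_n=\partial_v^n\psi(x_0,\cdot)$, so that $p_1=\cos(\varphi-\tau)$. From (\ref{a}),
\begin{equation}
p_2''+p_2=Ap_1^2,\qquad p_3''+p_3=p_1\left(3Ap_2+Cp_1^2\right). \label{ode}
\end{equation}
The right-hand sides are orthogonal to $p_1$. The first of these relations says that $\int Ap_1^3\,\dd\varphi=0$ for all $\tau$. So the Fourier coefficients $A_k$ vanish for $|k|=1,3$. They also vanish for even $k$. The second relation is
\begin{equation}
\int_0^{2\pi}\left(3Ap_2+Cp_1^2\right)p_1^2\,\dd\varphi=0. \label{one}
\end{equation}

We have
\[
\psi(x_0+\varepsilon v,\cdot)-\psi(x_0-\varepsilon v,\cdot)=2\varepsilon\left(p_1+\varepsilon^2p_3/6+O(\varepsilon^4)\right).
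\]
The next term of the nucleus therefore gives $\int p_3\,p_1^{-3}\dd\varphi=0$. Since $2p_1^{-3}=(p_1^{-1})''+p_1^{-1}$, integration by parts and (\ref{ode}) yield
\begin{equation}
\int_0^{2\pi}\left(3Ap_2+Cp_1^2\right)\dd\varphi=0. \label{two}
\end{equation}

\textit{Step 3.} Put $\Gamma_k=1/(1-k^2)$. For $k\ne\pm1$ the $k$-th Fourier coefficient of $p_2$ is $\Gamma_k$ times that of $Ap_1^2$. The coefficients with $k=\pm1$ contribute to neither (\ref{one}) nor (\ref{two}). Use
\[
p_1^2=\tfrac12+\tfrac12\cos2(\varphi-\tau)
\]
and average both equations over $\tau$. If $C_0$ is the mean of $C$, we obtain
\begin{align*}
3\sum_k|A_k|^2\left(\tfrac14\Gamma_k+\tfrac1{16}\Gamma_{k-2}+\tfrac1{16}\Gamma_{k+2}\right)+\tfrac38C_0&=0,\\
\tfrac32\sum_k|A_k|^2\,\Gamma_k+\tfrac12C_0&=0,
\end{align*}
where $k$ runs over odd integers with $|k|\ge5$. Eliminating $C_0$ gives
\[
\sum_k|A_k|^2\left(\Gamma_{k-2}-2\Gamma_k+\Gamma_{k+2}\right)=0 .
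\]
The function $1/(1-k^2)$ is even and strictly concave for $k>1$. So every bracket is negative, and $A=0$.

Since $x_0$ was arbitrary, $a_2=0$ everywhere and $a_1$ depends only on $\varphi$. By (\ref{a}), all differences $\psi(x,\cdot)-\psi(x_0,\cdot)$ solve the equation $\gamma''=a_1\gamma$. Expand them in a basis $\gamma_1,\gamma_2$ of its solutions. By regularity the coefficients $x_1,x_2$ are coordinates on $X$. $\blacktriangleright$

\section{Higher dimensions}

In a ball with radial velocity, a ray stays in a plane through the center. Theorem \ref{Main} applies in each such plane where $f$ is integrable.

An anisotropic stratified medium need not contain totally geodesic surfaces, but Lemma \ref{Cut} still gives a formula. Let $X=(a,b]\times\mathbb{R}^m$ have the metric $\dd t^2+h_t$. Here $h_t$ is an inner product in $\mathbb{R}^m$ that depends measurably on $t$ and is bounded together with its inverse for $t\ge t_0>a$. Fix a covector $\xi\ne0$ and put
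\[
\rho(t)=\left\langle h_t^{-1}\xi,\xi\right\rangle^{-1/2},\qquad e(t)=\rho(t)\,h_t^{-1}\xi .
\]
Define vector functions $\omega(t,c)$ and $\sigma(t,c)$ as in Sec.~2, with the factor $e(\tau)$ inserted in the integrands. The geodesics with horizontal momentum $c\xi$ are the curves $y=\lambda\pm\omega(t,c)$, $\lambda\in\mathbb{R}^m$. Their line element is $\rho\,(\rho^2-c^2)^{-1/2}\dd t$.

Let $Rf(\lambda,c)$ be the integrals of $f$ over these geodesics. The data depend on $m+1$ parameters, as does $f$. Put $\Phi=y-\lambda+i\sigma(t,c)$ and
\[
G_\varepsilon(u)=(4\pi\varepsilon)^{-m/2}\exp\left(-\sum u_j^2/4\varepsilon\right),\qquad u\in\mathbb{C}^m .
\]

\begin{theorem}\label{High}
Let $\rho$ satisfy (\ref{H}), let $1\le p<\infty$, and let $f\in L_p((t_0,b)\times\mathbb{R}^m)$ for every $t_0>a$. Then
\[
f(t,y)=-\frac1\pi\lim_{\varepsilon\to0}\frac{\partial}{\partial t}\left[\rho(t)\int_{\rho(t)}^{\rho(b)}\!\!\int_{\mathbb{R}^m}\frac{\re G_\varepsilon\left(\Phi(t,y;\lambda,c)\right)Rf(\lambda,c)}{c\sqrt{c^2-\rho(t)^2}}\,\dd\lambda\,\dd c\right].
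\]
The limit exists in $L_p((t_0,b)\times\mathbb{R}^m)$ for every $t_0>a$.
\end{theorem}

\textbf{Proof.} Repeat the proof of Theorem \ref{Main} with $u,\eta\in\mathbb{R}^m$. Lemma \ref{Cut} with the vector function $e$ gives the same value of the nucleus. The line element now contains $\rho(s)$ in place of $\rho(s)^2$. So (\ref{beam}) becomes $I_\varepsilon=\pi\int_t^bG_\varepsilon*f\,\dd s$. Differentiate in $t$ and let $\varepsilon\to0$. $\blacktriangleright$

\end{document}
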